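\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\ecm}{\ensuremath{e\!\cdot\!\mathrm{cm}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Electroweak limit on the electric dipole moment of the tau}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tightest limits on the electric dipole moment of the tau are inferred from that of the electron, usually through a three-loop QED relation. We calculate the two-loop electroweak contribution to this relation in closed form. It contains a long-distance term, absent from earlier analyses, which is about 1.5 times the QED term and of opposite sign. The complete leading-order relation and the ThO and HfF$^+$ data give $|d_\tau|<2.0\times10^{-19}\,\ecm$ (90\% C.L.) if either tau dipole operator is the sole source of CP violation at a scale of 2\,TeV or more.
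\end{abstract}

\section{Introduction}
\label{sec:intro}

An electric dipole moment (EDM) of the tau at any accessible level would reveal CP violation (CPV) beyond the standard model (SM). The tau decays too quickly for a spin precession measurement, and pair production reaches only about $10^{-17}\,\ecm$~\cite{Belle}. A virtual tau, however, passes part of its EDM on to the electron, whose EDM is known more than twelve orders of magnitude better.

Grozin, Khriplovich and Rudenko~\cite{Grozin} first calculated this transfer, which in QED proceeds through light-by-light scattering. Kirch and Schmidt-Wellenburg~\cite{KSW} combined their result with the ThO measurement~\cite{ACME} and obtained $|d_\tau|<1.6\times10^{-18}\,\ecm$. Ema, Gao and Pospelov~\cite{EGP} later corrected the relation to
\begin{equation}
 d_e^{\rm QED}=a_{\rm QED}\,\frac{m_e}{m_\tau}\Big(\frac{\alpha}{\pi}\Big)^3 d_\tau ,\qquad
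 a_{\rm QED}=\frac{19}{4}\zeta(3)-\frac{71}{24}=2.751 ,
 \label{eq:QED}
\end{equation}
which has been confirmed in Ref.~\cite{LiuZou}. With the HfF$^+$ result~\cite{JILA} it gives $4.1\times10^{-19}\,\ecm$.

A second path is known from the SM effective field theory. Between the scale $\Lambda$ of new physics and the weak scale, a heavy-fermion dipole mixes into the electron dipole by way of Higgs--gauge operators. This was found for the top quark~\cite{Cirigliano,Fuyuto}. The leading $\ln^2\Lambda$ term for the tau was given by Panico, Pomarol and Riembau~\cite{Panico}, and the leading logarithms were recently resummed by Ko\v{s}nik, Polonsky and Smolkovi\v{c}~\cite{Kosnik}.

Neither treatment includes two-loop $Z$ exchange at momenta between $m_\tau$ and the weak scale. We show that this region contributes at order $\alpha G_Fm_em_\tau d_\tau\ln^2(M_Z^2/m_\tau^2)$ and outweighs equation~\eqref{eq:QED}. To our knowledge it has not been calculated before. We obtain it as part of the full two-loop electroweak contribution. Table~\ref{tab:limits} compares the resulting limit with earlier ones.

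\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|}
\hline
Data & Relation to $d_\tau$ & Upper limit (\ecm, 90\% C.L.)\\
\hline
$e^+e^-\to\tau^+\tau^-$~\cite{Belle} & direct & $1.4\times10^{-17}$\rule{0pt}{2.6ex}\\
ThO$^\ast$ & QED~\cite{Grozin,KSW} & $1.6\times10^{-18}$\\
HfF$^{+\ast}$ & QED~\cite{EGP} & $4.1\times10^{-19}$\\
HfF$^{+\ast}$ & $\ln^2\Lambda$ term only~\cite{Panico}, $\Lambda\ge2$\,TeV & $2.4\times10^{-19}$\\
ThO and HfF$^{+\ast}$ & this work, $\Lambda\ge2$\,TeV & $2.0\times10^{-19}$\\
\hline
\end{tabular}
\caption{Limits on the tau EDM. An asterisk indicates a sole source assumption. The second entry is quoted from Ref.~\cite{KSW}; the others are evaluated here from the cited data and relations. The last two refer to the less constrained of the two dipole operators.}
\label{tab:limits}
\end{table}

\section{Tau EDM: one moment, two electroweak sources}
\label{sec:sources}

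We write $m=m_\tau$ and $q=-e$, use $s$ and $c$ for the sine and cosine of the weak angle, and take $D_\mu=\partial_\mu+igT^IW^I_\mu+ig'YB_\mu$ with metric $(+,-,-,-)$. For an antisymmetric tensor $Y$ we abbreviate $\sigma Y=\sigma^{\mu\nu}Y_{\mu\nu}$ and $Y(a,b)=Y_{\mu\nu}a^\mu b^\nu$. The sign of the dual is fixed by $\sigma\tilde Y=-i\,\sigma Y\gamma_5$, so that an EDM $d$ has the Lagrangian $\frac12d\,\bar\psi\,\sigma\tilde F\psi$.

Heavy new physics generates a tau EDM through the operators $\bar L\sigma^{\mu\nu}\tau_RHB_{\mu\nu}$ and $\bar L\sigma^{\mu\nu}\tau_RT^IHW^I_{\mu\nu}$. In unitary gauge, with $\phi=h/v$, their CP-odd parts are
\begin{equation}
 \mathcal L=(1+\phi)\Big\{\frac12\bar\tau\sigma^{\mu\nu}\tau\Big(\frac{d_B}{c}\tilde B_{\mu\nu}+\frac{d_W}{s}\tilde W^3_{\mu\nu}\Big)
 +\Big[\frac{id_W}{\sqrt2s}\,\bar\nu_\tau\sigma^{\mu\nu}P_R\tau\,W^+_{\mu\nu}+{\rm h.c.}\Big]\Big\}.
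 \label{eq:L}
\end{equation}
The EDM is $d_\tau=d_B+d_W$. The weak EDM is $d_Z=r_Bd_B+r_Wd_W$, with $r_B=-s/c$ and $r_W=c/s$.

By ``sole source'' we mean that equation~\eqref{eq:L} is the only new CPV interaction at the scale $\Lambda$. In particular, the electron dipole and the three CP-odd Higgs--gauge operators of type $H^\dagger HX\tilde X$ vanish there, in the momentum subtraction scheme specified in section~\ref{sec:calc}.

Our result for the electron EDM is
\begin{equation}
 d_e=\frac{m_e}{m}\Big(\frac{\alpha}{\pi}\Big)^3\,(a_Bd_B+a_Wd_W),\qquad
 a_X=a_{\rm QED}+\epsilon\,(U_X-I_X),\qquad \epsilon=\Big(\frac{m}{4\alpha v}\Big)^2 ,
 \label{eq:main}
\end{equation}
where the long-distance and short-distance electroweak terms are
\begin{align}
 I_X&=J(L_Z)+J(L_h)+3(L_h-2)
 +\frac{M_h^2(L_h-L_Z)}{M_h^2-M_Z^2}\Big[zr_X\Big(\frac{L_h+L_Z}{2}-1\Big)+2z^2\Big],
 \label{eq:I}\\
 U_X&=4\Phi_h+\frac{n_X}{4s^2}\Phi_W+2z(z+r_X)\frac{M_h^2\Phi_h-M_Z^2\Phi_Z}{M_h^2-M_Z^2}.
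 \label{eq:U}
\end{align}
Here $z=(1-4s^2)/(4sc)$, $n_B=1$, $n_W=3$, and
\begin{equation}
 L_i=\ln\frac{M_i^2}{m^2},\qquad
 J(L)=\frac{L^2}{2}-2L+4+\frac{\pi^2}{6},\qquad
 \Phi_i=\frac12\ln^2\frac{\Lambda^2}{M_i^2}+\frac{\pi^2}{6}.
\end{equation}
Corrections suppressed by powers of $m_e/m$, $m/M_i$ or $M_i/\Lambda$ are dropped. Although $\epsilon$ is only $0.061$, $I_X$ is about 65. The long-distance term therefore contributes $-4.0$ to $a_X$, against $+2.75$ from QED, whatever the value of $\Lambda$.

\section{Two-loop calculation}
\label{sec:calc}

Lepton flavor is conserved, so the dipole vertex lies on a closed third-generation loop. Shrinking this loop to a point leaves a one-loop graph with a CP-odd boson vertex. This vertex has two internal legs and may also carry the external photon.

Without the external photon the vertex vanishes. For neutral bosons it is a total derivative, and for $W^+W^-$ the cancellation is shown below. We therefore need only the two-boson kernel to first order in a constant external field $F$. The graphs are of the Barr--Zee type~\cite{BarrZee}, and we treat them with the soft-photon method used for the muon $g-2$~\cite{CMV}.

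The electron and the tau couple to the neutral bosons through $-\bar\psi(\slashed\cV+\slashed\cA\gamma_5+m_\psi\phi)\psi$, and the neutral dipole couples to the field strength of $\cD_\mu$, where
\begin{equation}
 \cV_\mu=q(A_\mu+zZ_\mu),\qquad \cA_\mu=\frac{M_Z}{2v}Z_\mu,\qquad \cD_\mu=d_\tau A_\mu+d_ZZ_\mu .
\end{equation}
Tensor and vector currents are C-odd, while axial and scalar currents are C-even. By Furry's theorem the neutral kernels thus pair one of $\cA,\phi$ with one of $\cV,\cD$.

\subsection{The tau loop}

Two vertices $\bar\psi V_{1,2}\psi$ with momenta $\mp k$ generate the effective Lagrangian
\begin{equation}
 \Gamma=i\int_p\tr\big[V_1(-k)\,G(p+k)\,V_2(k)\,G(p)\big],\qquad \int_p\equiv\int\frac{d^4p}{(2\pi)^4}.
\end{equation}
Apart from the Schwinger phase, which cancels in neutral kernels, the tau propagator in the external field~\cite{NSVZ} is $iG$ with
\begin{equation}
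 G(p)=\frac{\slashed p+m}{D}+\frac q4\frac{\{\slashed p+m,\sigma F\}}{D^2}
 -\frac{d_\tau}{2}\frac{(\slashed p+m)\,\sigma\tilde F\,(\slashed p+m)}{D^2},\qquad D=p^2-m^2 .
 \label{eq:G}
\end{equation}

Let $Q^2=-k^2$, and let $P^T$ and $P^L$ project transverse to and along $k$. Subscripts $T$ and $L$ denote the projected vector fields. A tensor splits into $Y_\perp=P^TYP^T$ and $Y_\parallel=Y-Y_\perp$. Then $\slashed k$ commutes with $\sigma Y_\perp$ and anticommutes with $\sigma Y_\parallel$, and duality exchanges the two parts.

The traces below reduce to $\tr[\slashed a\slashed b\,\sigma Y]=-8iY(a,b)$. With $D'=(p+k)^2-m^2$, $l=p+xk$ and $\cM=m^2+x(1-x)Q^2$, the loop integrals are
\begin{equation}
 \int_p\frac{(1,\;l^\mu l^\nu)}{D'^2D}=\frac{i}{16\pi^2}\int_0^1x\,dx\,\Big(-\frac1\cM,\;\frac{g^{\mu\nu}}{2}\ln\frac{\Lambda^2}{\cM}\Big),
\end{equation}
up to a regulator-dependent constant in the second entry. We also define $\ell=\ln(\Lambda^2/Q^2)$, $\ell_0=\ln(\Lambda^2/m^2)$ and
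\begin{equation}
 \lambda=\int_0^1\!dx\,\ln\frac{\cM}{m^2}=Q^2\!\int_0^1\!dx\,\frac{x(2x-1)}{\cM},\qquad
 \rho=\frac{d\lambda}{d\ln Q^2}=Q^2\!\int_0^1\!dx\,\frac{x(1-x)}{\cM}.
\end{equation}
Both functions vanish linearly in $Q^2$ at the origin. For $Q\gg m$ they tend to $\lambda=\ln(Q^2/m^2)-2$ and $\rho=1$.

\paragraph{Axial kernel.}
Here $V_1=-\slashed\cA\gamma_5$, and we keep the full dependence on $Q^2/m^2$. If the external field couples to the charge, then $V_2=\frac12\sigma\tilde\cD=-i\slashed k\slashed\cD_T\gamma_5$. Inserting the second term of equation~\eqref{eq:G} in either propagator gives
\begin{equation}
 -\frac{qm}{64\pi^2}\int_0^1\frac{x\,dx}{\cM}\,
 \tr\Big[\slashed\cA\gamma_5\slashed k\Big((2x-1)[\sigma\tilde\cD,\sigma F_\perp]+x\{\sigma\tilde\cD,\sigma F_\parallel\}\Big)\Big].
\end{equation}
The trace with the commutator is $-32Q^2F(\cA_T,\cD_T)$, and that with the anticommutator is $-32Q^2F(\cA_L,\cD_T)$.

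If the external field couples to the dipole, then $V_2=-\slashed\cV$. The third term of equation~\eqref{eq:G} gives
\begin{equation}
 -\frac{md_\tau}{2\pi^2}F(\cA,\cV)\Big[c_0+\int_0^1\frac{x\,dx}{\cM}\Big(m^2-\eta(1-x)^2Q^2+\eta'(1+\eta)x(1-x)Q^2\Big)\Big],
\end{equation}
where $\eta=+1$ for $F_\parallel$ and $-1$ for $F_\perp$, while $\eta'=+1$ for $\cV_L$ and $-1$ for $\cV_T$. The $l^\mu l^\nu$ terms have zero trace in four dimensions and can leave only the local constant $c_0$. The integral equals $\frac12-\frac12(1+\eta)(1-\eta')\rho$. Conservation of the vector current requires the bracket to vanish for $\eta'=1$, so $c_0=-\frac12$.

Together these give
\begin{equation}
 \Gamma_A=\frac{m}{2\pi^2}\Big[q\lambda\,F(\cA_T,\cD_T)+F\big(\cA_L,\;q(\lambda+\rho)\cD_T+2\rho\,d_\tau\cV_T\big)\Big].
 \label{eq:GA}
\end{equation}
This kernel is finite and has no free constant.

\paragraph{Higgs kernel.}
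The Higgs and $W$ kernels are needed only for $Q\gg m$, because smaller momenta are suppressed by $m^2/M_{h,W}^2$ in the second loop. The sign $\simeq$ denotes equality in this range up to non-logarithmic terms.

A vertex $\frac12\sigma T$ and a vector vertex form the bubble
\begin{equation}
 \frac{m}{8\pi^2}(\ell_0-\lambda)\,T^{\mu\nu}\cV_{\mu\nu}.
 \label{eq:bubble}
\end{equation}
This covers both graphs in which the Higgs boson leaves the dipole vertex. In one, $T=\phi\,d_\tau\tilde F$. In the other, $T=\phi\,\tilde\cD$ and the bubble has zero momentum, with $\cV_{\mu\nu}=qF_{\mu\nu}$.

The Higgs boson can also leave the Yukawa vertex, $V_1=-m\phi$. In units of $m\phi\tilde F^{\mu\nu}/8\pi^2$, the second and third terms of equation~\eqref{eq:G} then give
\begin{equation}
 q\cD_{\mu\nu}\int_0^1\!2x\,dx\Big[\ln\frac{\Lambda^2}{\cM}-1\Big]
 +d_\tau\cV_{\mu\nu}\int_0^1\!dx\Big[6x(1-x)\ln\frac{\Lambda^2}{\cM}-2x^2\,\frac{(1-x)^2Q^2+m^2}{\cM}\Big].
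\end{equation}
Each integral is $\simeq\ell$. Since $\ell_0\simeq\ell+\lambda$, the four graphs add up to
\begin{equation}
 \Gamma_h=\frac{m}{8\pi^2}\,\phi\,\tilde F^{\mu\nu}\Big[(2\ell+\lambda+\rho)\,q\cD_{\mu\nu}+(2\ell+2\rho)\,d_\tau\cV_{\mu\nu}\Big].
 \label{eq:Gh}
\end{equation}

The non-logarithmic terms in equation~\eqref{eq:Gh} are fixed by renormalization. The three Higgs--gauge operators shift the CP-odd $h\gamma\gamma$, $h\gamma Z$ and $W^+W^-\gamma$ couplings by three independent constants~\cite{Panico}. We have used the first two to make the Higgs form factors equal, at $Q=\Lambda$, to the form factors $\lambda+\rho$ and $2\rho$ of the longitudinal $Z$.

\paragraph{$W$ kernel.}
We write $\Gamma_W=(g^2m/16\pi^2)\,W^+_\mu K^{\mu\nu}W^-_\nu$. There are three contributions.

First, $W^3_{\mu\nu}$ contains $ig(W^+_\mu W^-_\nu-W^-_\mu W^+_\nu)$. Equation~\eqref{eq:bubble} at zero momentum gives $K_1=-4id_W\ell_0\tilde F$.

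Second, both $W$ bosons can couple to SM vertices while $F$ couples to the dipole. This gives
\begin{equation}
 -\frac{ig^2md_\tau}{4}\int_p\frac{\tr\big[\slashed W^+P_L\{\slashed p+\slashed k,\sigma\tilde F\}\slashed W^-\slashed p\big]}{D'^2p^2}.
\end{equation}
The terms quadratic in $k$ carry a factor $x(1-x)$ and produce no logarithm as $m\to0$. The $l^\mu l^\nu$ term gives $K_2\simeq-id_\tau\ell\tilde F$.

Third, one $W$ can couple to the dipole. The tau propagator then reduces to $mP_R(1/D'+q\,\sigma F/2D'^2)$, and the integrals are
\begin{equation}
 \int_p\frac{p_\beta}{D'p^2}\simeq-\frac{i\ell\,k_\beta}{32\pi^2},\qquad
 \int_p\frac{p_\beta}{D'^2p^2}\simeq\frac{i\lambda\,k_\beta}{16\pi^2Q^2}.
\end{equation}
The covariant derivative in $W^+_{\alpha\mu}$ also acts on the Schwinger phase. It turns a kernel $f(k)$ into $k_\alpha f-\frac i2qF_{\alpha\beta}\,\partial f/\partial k_\beta$. Hence
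\begin{align}
 K_3^{\mu\nu}&\simeq\frac{d_W}{2q}\tr\Big[\sigma^{\alpha\mu}P_R\Big(-\ell k_\alpha k_\beta+\frac{iq\ell}{2}F_{\alpha\beta}
 +\frac{q\lambda}{Q^2}k_\alpha k_\beta\,\sigma F\Big)\gamma^\nu\gamma^\beta\Big]+{\rm h.c.}\nonumber\\
 &=\frac{d_W}{2}\Big[\frac{2iQ^2\ell}{q}P^T+\ell\,(2i\tilde F-F)+4\lambda P^T(F+i\tilde F)\Big]^{\mu\nu}+{\rm h.c.},
\end{align}
where h.c.\ is the conjugate transpose in $\mu,\nu$. The term without $F$ is anti-Hermitian and cancels, as stated above.

With $S=P^TFP^L-P^LFP^T$, the sum of the three contributions is
\begin{equation}
 K\simeq-(d_\tau+2d_W)\,\ell\;i\tilde F+2d_W\lambda\,\big[S-i(\tilde F)_\parallel\big].
 \label{eq:K}
\end{equation}
The non-logarithmic terms are constant multiples of the CP-odd tensors $S$, $i(\tilde F)_\parallel$ and $i(\tilde F)_\perp$. We show next that $d_e$ depends only on the sum $\kappa$ of the coefficients of the first two. Our third renormalization condition is $\kappa=0$ at $Q=\Lambda$, so that $\kappa=-(d_\tau+2d_W)\ell$.

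\subsection{The electron line}

The vector propagators are $i[P^T/(Q^2+M^2)+P^L/M^2]$ and, for the photon, $iP^T/Q^2$. The $P^L$ terms correspond to Goldstone exchange in Landau gauge.

An electron of momentum $p$ acquires the effective Lagrangian $\bar e\,\Xi\,e$ with $\Xi=-\int_k\langle V\,G(p+k)\,V\rangle$. Here $G$ is the free propagator on the electron line, and the boson fields in the vertices $V$ are contracted through one insertion of $i\Gamma$. To first order in $p$ and $m_e$,
\begin{equation}
 G(p+k)=\frac{\slashed k+m_e-\slashed n}{k^2},\qquad n=(P^L-P^T)\,p ,
\end{equation}
with $m_e$ omitted for the neutrino.

After the angular average, $\int_k\to(i/16\pi^2)\int Q^2dQ^2$. Ending this integral at $Q=\Lambda$ defines the vanishing of the electron dipole at that scale. Below, an arrow denotes the angular average followed by projection on the EDM between on-shell spinors.

For the axial kernel the contraction gives $\langle\cA_\mu\cV_\nu\rangle=-iR_{\mu\nu}$, with $R=R_TF_\perp+R_LP^LFP^T$ and
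\begin{gather}
 R_T=\frac{e^2m}{8\pi^2v^2}\,\frac{M_Z^2}{Q^2+M_Z^2}\,\frac{\lambda d_\tau}{Q^2},\qquad
 R_L=\frac{e^2m}{8\pi^2v^2}\big[(\lambda+\rho)\delta_\cD+2\rho\,\delta_\cV\big],\\
 \delta_\cD=\frac{d_\tau}{Q^2}+\frac{zd_Z}{Q^2+M_Z^2},\qquad
 \delta_\cV=\frac{d_\tau}{Q^2}+\frac{z^2d_\tau}{Q^2+M_Z^2}.
\end{gather}
There is no $ZZ$ term in $R_T$ because $F$ is antisymmetric. Two vector or two axial electron vertices give no EDM, and the longitudinal $Z$ decouples from the vector current. This leaves
\begin{equation}
 \Xi_A=i\int_k\frac{R_{\mu\nu}}{k^2}\big[2im_e\sigma^{\mu\nu}-\gamma^\mu\slashed n\gamma^\nu-\gamma^\nu\slashed n\gamma^\mu\big]\gamma_5 .
\end{equation}
The angular averages of $F_\perp$ and $P^LFP^T$ are $F/2$ and $F/4$. The identity $[\slashed p,\sigma F]=4iF(p,\gamma)$ and the Dirac equation give
\begin{equation}
 (P^LFP^T)_{\mu\nu}\big(\gamma^\mu\slashed n\gamma^\nu+\gamma^\nu\slashed n\gamma^\mu\big)\gamma_5\;\to\;F(p,\gamma)\gamma_5\;\to\;\frac{m_e}{2}\,\sigma\tilde F .
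 \label{eq:sym}
\end{equation}
Comparing with $\Xi=\frac12d_e\,\sigma\tilde F$, we find
\begin{equation}
 d_e^A=-\frac{m_e}{8\pi^2}\int dQ^2\,(R_T+R_L).
 \label{eq:dA}
\end{equation}
The equal weight of the two form factors is familiar from the $\gamma\gamma Z$ triangle in $g-2$~\cite{CMV}.

For the Higgs kernel the contraction gives $\langle\phi(k)\cV_\nu(-k)\rangle=2R_hk^\mu\tilde F_{\mu\nu}/(Q^2+M_h^2)$, where
\begin{equation}
 R_h=R_L+\frac{e^2m}{4\pi^2v^2}\,\ell\,(\delta_\cD+\delta_\cV).
\end{equation}
The two orderings on the electron line combine to $m_ek^\mu\tilde F_{\mu\nu}[\gamma^\nu,\slashed k]/k^2\to\frac i2m_e\,\sigma\tilde F$. For an axial electron vertex they cancel. Thus
\begin{equation}
 d_e^h=\frac{m_e}{8\pi^2}\int dQ^2\,\frac{Q^2R_h}{Q^2+M_h^2}.
 \label{eq:dh}
\end{equation}

For the $W$ kernel we write $\langle W^-_\mu W^+_\nu\rangle=-iR^W_{\mu\nu}$, so that
\begin{equation}
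 \Xi_W=-\frac{g^2}{32\pi^2}\int dQ^2\,R^W_{\mu\nu}\,\gamma^\mu\slashed n\gamma^\nu P_L .
\end{equation}
An antisymmetric tensor obeys $Y_{\mu\nu}\gamma^\mu\slashed n\gamma^\nu=\frac i2\{\slashed n,\sigma Y\}$. This averages to zero for $Y_\perp$ and to $-\frac i4\{\slashed p,\sigma Y\}$ for $Y_\parallel$. Contracted with $\gamma^\mu\slashed n\gamma^\nu P_L$, the tensor $i(\tilde F)_\parallel$ therefore yields $\frac14m_e\,\sigma\tilde F$. By equation~\eqref{eq:sym}, $S$ yields the same. Both come with one transverse and one longitudinal propagator, and so
\begin{equation}
 d_e^W=-\frac{g^2m_em}{256\pi^4v^2}\int\frac{dQ^2\,\kappa}{Q^2+M_W^2}.
 \label{eq:dW}
\end{equation}

Adding equations~\eqref{eq:dA}, \eqref{eq:dh} and \eqref{eq:dW} gives the full two-loop contribution,
\begin{align}
 d_e^{\rm EW}=\frac{e^2m_em}{64\pi^4v^2}\int_0^{\Lambda^2}\!dQ^2\,\Big\{
 &\ell\,\Big[\frac{2Q^2(\delta_\cD+\delta_\cV)}{Q^2+M_h^2}+\frac{d_\tau+2d_W}{4s^2(Q^2+M_W^2)}\Big]\nonumber\\
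 &-\frac{M_h^2}{Q^2+M_h^2}\big[(\lambda+\rho)\delta_\cD+2\rho\,\delta_\cV\big]
 -\frac{M_Z^2}{Q^2+M_Z^2}\,\frac{\lambda d_\tau}{Q^2}\Big\}.
 \label{eq:master}
\end{align}
The prefactor equals $\epsilon\,(m_e/m)(\alpha/\pi)^3$. The first line gives equation~\eqref{eq:U}, by partial fractions and
\begin{equation}
 \int_0^{\Lambda^2}\frac{\ell\,dQ^2}{Q^2+M_i^2}=-{\rm Li}_2\Big(\!-\frac{\Lambda^2}{M_i^2}\Big)=\Phi_i+O(M_i^2/\Lambda^2).
\end{equation}

The second line converges as $\Lambda\to\infty$. Its photon terms require
\begin{equation}
 \int_0^\infty\frac{dQ^2}{Q^2}\frac{M_i^2\,\lambda}{Q^2+M_i^2}
 =\int_0^1\!dx\,\Big[\frac{\pi^2}{6}-{\rm Li}_2\Big(1-x(1-x)\frac{M_i^2}{m^2}\Big)\Big].
\end{equation}
For $M_i\gg m$ the integrand on the right becomes $\frac12[L_i+\ln x(1-x)]^2+\pi^2/3$. The integrals of $\ln x(1-x)$ and of its square are $-2$ and $8-\pi^2/3$, so the result is $J(L_i)$. Replacing $\lambda$ by $\rho$ gives $J'(L_i)=L_i-2$. The terms containing $z$ are dominated by $Q\gg m$, where the asymptotic forms of $\lambda$ and $\rho$ make the integral elementary. This gives equation~\eqref{eq:I} and completes the derivation.

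\subsection{Checks}

Three checks test different parts of the calculation. First, the $\ln^2\Lambda$ term of equation~\eqref{eq:U} is
\begin{equation}
 d_e^{\rm LL}=\frac{y_ey_\tau}{8(16\pi^2)^2}\Big[(3g^2+21g'^2)\,d_B+(11g^2+9g'^2)\,d_W\Big]\ln^2\frac{\Lambda^2}{M_h^2},
 \label{eq:LL}
\end{equation}
with $y_f=\sqrt2m_f/v$. Both coefficients agree with the renormalization group result, equation (3.6) of Ref.~\cite{Kosnik}. This tests the sign and normalization of the Higgs and $W$ graphs.

Second, an ultraviolet divergence cannot contain $\ln m$. At large $Q$ the terms in $\lambda$ indeed cancel between the Higgs boson and the longitudinal $Z$, which were calculated independently. This ties the negative sign of the long-distance term to the known sign of equation~\eqref{eq:LL}. The terms in $\lambda$ also cancel in $\kappa$. A change of subtraction scheme thus adds to $U_X$ only a constant and a term linear in $\ln\Lambda$, and leaves the dependence of $I_X$ on $m$ intact.

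Third, a longitudinal field $\cA_\mu=\partial_\mu\theta$ can be removed by the rotation $\tau\to e^{-i\theta\gamma_5}\tau$. This replaces $T$ by $T+2\theta\tilde T$ and creates a vertex $2im\theta\gamma_5$. Consider the coefficients of $qF(\cA,\cD)$ and $d_\tau F(\cA,\cV)$ in units of $m/2\pi^2$. Equation~\eqref{eq:bubble} contributes $\ell_0$ and $\ell_0-\lambda$. The pseudoscalar triangles contribute $\lambda+\rho-\ell_0$ and $\lambda+2\rho-\ell_0$, up to constants. The sums reproduce the momentum dependence of the longitudinal part of equation~\eqref{eq:GA}.

\section{Limits from paramagnetic molecules}
\label{sec:limits}

The ThO and HfF$^+$ experiments find $d_e=(4.3\pm3.1_{\rm stat}\pm2.6_{\rm sys})\times10^{-30}\,\ecm$~\cite{ACME} and $d_e=(-1.3\pm2.0_{\rm stat}\pm0.6_{\rm sys})\times10^{-30}\,\ecm$~\cite{JILA}. The electron--nucleon coupling induced by a tau EDM is subleading~\cite{EGP}, so we may average them. The result is $d_e=(-0.1\pm1.9)\times10^{-30}\,\ecm$, with $\chi^2=1.5$. The folded Gaussian prescription of Ref.~\cite{JILA} gives $|d_e|<3.1\times10^{-30}\,\ecm$ at 90\% C.L.

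For a single operator, equation~\eqref{eq:main} then implies $|d_\tau|<8.6\times10^{-19}\,\ecm/|a_X|$. We use $\alpha^{-1}=137.036$, $s^2=0.2312$ and, in GeV, $m=1.777$, $v=246.2$, $M_W=80.37$, $M_Z=91.19$ and $M_h=125.2$. These give $\epsilon=0.0611$, $I_B=65.0$, $I_W=66.1$ and the entries of Tab.~\ref{tab:a}.

\begin{table}[t]
\centering
\begin{tabular}{|c|cc|cc|cc|}
\hline
 & \multicolumn{2}{c|}{Equation~\eqref{eq:main}} & \multicolumn{2}{c|}{Equation~\eqref{eq:LL}} & \multicolumn{2}{c|}{Limit ($10^{-19}\,\ecm$)\rule{0pt}{2.6ex}}\\
$\Lambda$ (TeV) & $a_B$ & $a_W$ & $a_B^{\rm LL}$ & $a_W^{\rm LL}$ & $d_B$ only & $d_W$ only\\
\hline
0.5 & 0.66 & 1.74 & 1.18 & 1.74 & 13 & 5.0\\
1 & 2.22 & 4.14 & 2.66 & 3.91 & 3.9 & 2.1\\
2 & 4.37 & 7.42 & 4.73 & 6.96 & 2.0 & 1.2\\
5 & 8.13 & 13.1 & 8.37 & 12.3 & 1.1 & 0.66\\
10 & 11.7 & 18.4 & 11.8 & 17.4 & 0.74 & 0.47\\
\hline
\end{tabular}
\caption{Sensitivity of the electron EDM to the two tau dipoles, and the 90\% C.L.\ limits on $|d_\tau|$ from equation~\eqref{eq:main}. QED alone would give $a_B=a_W=2.75$. The confidence level refers to the experimental errors.}
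\label{tab:a}
\end{table}

The table shows that a limit from QED alone is neither independent of the scale of new physics nor always conservative. At $\Lambda=0.5$\,TeV it overstates the sensitivity to $d_B$ about fourfold, while at 10\,TeV it understates the sensitivities by factors of four to seven. Formally $a_B$ vanishes near 0.3\,TeV and $a_W$ near 0.2\,TeV, although the expansion in $M_i/\Lambda$ is unreliable there. For the muon the same formula gives $\epsilon I_X\approx0.04$, so indirect muon limits are hardly affected.

For $\Lambda\ge1$\,TeV the full coefficients lie within 20\% of the leading logarithm. This agreement is accidental: $a_{\rm QED}$, the long-distance term and the remainder of $U_X$ nearly cancel. Adding just the two published contributions, equations~\eqref{eq:QED} and \eqref{eq:LL}, would overestimate $a_B$ by a factor 2.4 at 1\,TeV and 1.7 at 2\,TeV. In this range our limits are 10--30\% below those from equation~\eqref{eq:LL} and HfF$^+$ alone, and most of that gain comes from averaging the two experiments.

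Two theoretical uncertainties remain. Higher orders are not included, among them the running of the couplings and the three-loop effect of an induced CP-odd tau Yukawa coupling~\cite{Kosnik}. The size of the QED logarithm, $(4\alpha/\pi)\ln(M_Z/m_e)=0.11$, suggests corrections of 10--20\% to each term. In addition, a specific model fixes its own boundary conditions, which need not be those of a sole source. Varying $\Lambda$ by a factor two indicates the size of this effect but does not bound it. Lowering $\Lambda$ from 2 to 1\,TeV relaxes the limit on $d_B$ to $3.9\times10^{-19}\,\ecm$.

If $d_B$ and $d_W$ have opposite signs they can cancel in $d_e$. As in Ref.~\cite{Kosnik}, the weak EDM then supplies a second constraint. At $\Lambda=2$\,TeV we have $a_Bd_B+a_Wd_W=5.08\,d_\tau+1.29\,d_Z$. The ALEPH value $d_Z=(-0.6\pm2.5)\times10^{-18}\,\ecm$~\cite{ALEPH}, whose sign convention is immaterial at this precision, gives $|d_\tau|<1.1\times10^{-18}\,\ecm$ with both operators free.

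Finally, $a_W>a_B>0$ for $\Lambda\ge2$\,TeV, and both coefficients increase with $\Lambda$. The value $a_B=4.37$ therefore covers either operator and any mixture with equal signs, including the pure photon dipole with $d_Z=0$. For all such sole sources at $\Lambda\ge2$\,TeV we obtain at leading order
\begin{equation}
 |d_\tau|<2.0\times10^{-19}\,\ecm\qquad(90\%\ \text{C.L.}).
\end{equation}
This is eight times below the limit of Ref.~\cite{KSW} and half of its present QED update. It is seventy times below the limit that follows from the Belle measurement ${\rm Re}\,d_\tau=(-0.62\pm0.63)\times10^{-17}\,\ecm$~\cite{Belle}.

\begin{thebibliography}{99}
\bibitem{Belle} K.~Inami et al.\ (Belle), JHEP \textbf{04}, 110 (2022), arXiv:2108.11543.
\bibitem{Grozin} A.G.~Grozin, I.B.~Khriplovich, A.S.~Rudenko, Phys.\ Atom.\ Nucl.\ \textbf{72}, 1203 (2009), arXiv:0811.1641.
\bibitem{KSW} K.~Kirch, P.~Schmidt-Wellenburg, \emph{Search for electric dipole moments}, arXiv:2003.00717.
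\bibitem{ACME} V.~Andreev et al.\ (ACME), Nature \textbf{562}, 355 (2018).
\bibitem{EGP} Y.~Ema, T.~Gao, M.~Pospelov, Phys.\ Lett.\ B \textbf{835}, 137496 (2022), arXiv:2207.01679.
\bibitem{LiuZou} C.-W.~Liu, Z.-Y.~Zou, arXiv:2610.28400.
\bibitem{JILA} T.S.~Roussy et al., Science \textbf{381}, 46 (2023), arXiv:2212.11841.
\bibitem{Cirigliano} V.~Cirigliano, W.~Dekens, J.~de~Vries, E.~Mereghetti, Phys.\ Rev.\ D \textbf{94}, 016002 (2016).
\bibitem{Fuyuto} K.~Fuyuto, M.~Ramsey-Musolf, Phys.\ Lett.\ B \textbf{781}, 492 (2018), arXiv:1706.08548.
\bibitem{Panico} G.~Panico, A.~Pomarol, M.~Riembau, JHEP \textbf{04}, 090 (2019), arXiv:1810.09413.
\bibitem{Kosnik} N.~Ko\v{s}nik, Z.~Polonsky, A.~Smolkovi\v{c}, arXiv:2606.07232.
\bibitem{BarrZee} S.M.~Barr, A.~Zee, Phys.\ Rev.\ Lett.\ \textbf{65}, 21 (1990).
\bibitem{CMV} A.~Czarnecki, W.J.~Marciano, A.~Vainshtein, Phys.\ Rev.\ D \textbf{67}, 073006 (2003).
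\bibitem{NSVZ} V.A.~Novikov, M.A.~Shifman, A.I.~Vainshtein, V.I.~Zakharov, Fortsch.\ Phys.\ \textbf{32}, 585 (1984).
\bibitem{ALEPH} A.~Heister et al.\ (ALEPH), Eur.\ Phys.\ J.\ C \textbf{30}, 291 (2003).
\end{thebibliography}

\end{document}
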